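# A SHORT PROOF OF THE FEINSTEIN–KANIUTH–SOMERSET THEOREM ON IDEAL SPACES OF GROUP ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract** Feinstein, Kaniuth and Somerset proved that if a non-compact locally compact group $G$ is a finite extension of an abelian group, then spectral synthesis fails for $L^1(G)$ and the topology $\tau_r$ on its ideal space is not Hausdorff. A short proof is given here, using one localization argument and one finite Riesz product. It needs no structure theory, no projection or injection theorem, and no information about the unitary dual of $G$. The extension of the theorem to nilpotent groups, [FD]$^-$-groups and Moore groups is also proved.

**Maths Subject Classification** 46H10, 43A45, 43A46, 22D15

## 1. Introduction

The set $Id(B)$ of closed two-sided ideals of a Banach algebra $B$ carries two natural compact topologies, Beckhoff's $\tau_\infty$ [1] and Somerset's $\tau_r$ [12]. For commutative $B$, the first is Hausdorff exactly when $B$ has spectral synthesis [5; 1.8]. The second is more delicate. It obeys the same rule for uniform algebras, but it is Hausdorff for $C^1[0,1]$, where synthesis fails [4].

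The main theorem of Feinstein, Kaniuth and Somerset [3; 3.6] says that if $G$ is a non-compact finite extension of an abelian group, then $L^1(G)$ lacks spectral synthesis and $\tau_r$ is not Hausdorff. Their proof has three stages.

- Small non-spectral sets are obtained from Malliavin's theorem, using the structure theory of abelian groups and the injection and projection theorems.
- Approximation by Lie groups reduces the problem to two classes of second countable groups. In each class dense independent sets are constructed, and a bound for the Helson constant of a union is then applied.
- The construction is moved to $\widehat G$. This uses the symmetry and $^*$-regularity of $L^1(G)$, Ludwig's smallest ideals [9], and the Hauenschild–Ludwig projection theorem [6].

In Section 2 the first two stages are replaced by Lemmas 2.1 and 2.2, which treat all groups at once. The main point is that the orbits of a generic finite family of characters form a Helson set whose constant is at most twice the index of the abelian subgroup. The third stage is replaced by the coset decomposition of $L^1(G)$ and Nakayama's lemma. Section 3 deduces the more general theorem [3; 3.7]. No result of [3] is used. As in [3], Malliavin's theorem for abelian groups is taken as known.

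One idea is retained from the original proof, namely approaching two ideals by a double limit of kernels of Helson sets. It is due to Feinstein and Somerset [4; 1.2], [5; 1.9]. The use of Riesz products to estimate Helson constants is classical, see [11; §5.7] and [8]. The extra circle variable in Lemma 2.2 and the local membership argument in Lemma 2.1 are also standard devices.

We recall the topologies. Let $S_k$ be the set of algebra seminorms $\rho\le k\|\cdot\|$ on $B$, which is compact under pointwise convergence. A set $C\subseteq Id(B)$ is $\tau_\infty$-closed if $\{\rho\in S_k:\ker\rho\in C\}$ is closed for every $k$. A net $(I_\alpha)$ has the *normality property* with respect to $I$ if
$$\liminf\|b+I_\alpha\|>0\qquad\text{for all } b\notin I. \tag{1}$$
A set is $\tau_n$-closed if it contains $I$ whenever it contains a net satisfying (1). The topology $\tau_u$ is generated by the sets $\{I:\|b+I\|<t\}$, for $b\in B$ and $t>0$, and $\tau_r$ is the join of $\tau_n$ and $\tau_u$.

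We write $I_\alpha\xrightarrow{K}I$ (Kuratowski convergence) if (1) holds and also
$$\lim\|b+I_\alpha\|=0\qquad\text{for all } b\in I. \tag{2}$$

**Lemma 1.1** *If $I_\alpha\xrightarrow{K}I$, then $I_\alpha\to I$ in both $\tau_r$ and $\tau_\infty$.*

**Proof.** Condition (1) passes to subnets, so it gives convergence in $\tau_n$. For $b\in B$ and $c\in I$ we have $\|b+I_\alpha\|\le\|b-c\|+\|c+I_\alpha\|$. Hence (2) gives $\limsup\|b+I_\alpha\|\le\|b+I\|$, which is convergence in $\tau_u$.

If $(I_\alpha)$ is frequently in a $\tau_\infty$-closed set $C$, then the quotient seminorms have a cluster point $\rho\in S_1$ with $\ker\rho\in C$. By (1) and (2), $\ker\rho=I$, so $I\in C$. Q.E.D.

An ideal is *semisimple* if it is an intersection of primitive ideals. Following [3] and [5], $B$ has *spectral synthesis* if three conditions hold:

(S1) the semisimple prime ideals form a locally compact space in the hull-kernel topology;

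(S2) each hull-kernel convergent net in $Prim(B)$ has the normality property with respect to each of its limits;

(S3) all proper closed ideals are semisimple.

For group algebras the traditional definition asks instead that a closed ideal be determined by the irreducible $^*$-representations which annihilate it. The proofs below cover both definitions.

## 2. Finite extensions of abelian groups

Throughout this section $G$ is a locally compact group with a non-compact, abelian, closed normal subgroup $N$ of finite index $m$. The dual group $\Gamma=\widehat N$ has no isolated points. The finite group $G/N$ acts on $\Gamma$ by automorphisms, with $(x\cdot\gamma)(n)=\gamma(x^{-1}nx)$.

We regard $A=L^1(N)$ as an algebra of functions on $\Gamma$, through the Fourier transform. For $E\subseteq\Gamma$, let $k(E)$ be the ideal of functions in $A$ vanishing on $E$. Let $j(E)$ be the closure of the ideal of those vanishing on a neighbourhood of $E$. We use three classical facts.

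- *Regularity* [11; §2.6]. If $X$ is a compact subset of an open set $U$, then some element of $A$ equals $1$ near $X$ and $0$ off $U$.
- *Wiener's theorem* [11; §7.2]. The functions in a proper closed ideal of $A$ have a common zero.
- *Malliavin's theorem* [11; §7.6]. There is a closed set $E\subseteq\Gamma$ with $j(E)\ne k(E)$.

**Lemma 2.1** *There is a compact $G$-invariant set $X\subseteq\Gamma$ with $j(X)\ne k(X)$.*

**Proof.** Take a closed set $E$ and $f\in k(E)\setminus j(E)$. The closed ideal $L=\{a\in A:af\in j(E)\}$ is proper, because $A$ has an approximate identity. Hence its elements have a common zero $\gamma$. Translating $E$ and $f$, we may suppose that the stabilizer $H$ of $\gamma$ in $G/N$ has the least order among all stabilizers.

Choose a compact neighbourhood $W$ of $\gamma$ with $x\cdot W\cap W=\emptyset$ for $x\notin H$. The stabilizer of any point of $W$ is contained in $H$, and so equals $H$. Thus the compact invariant set $X=G\cdot(E\cap W)$ satisfies $X\cap W=E\cap W$.

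Take $u\in A$ with $u(\gamma)=1$ and $u=0$ off $W$. Then $uf\in k(X)$. If $a$ vanishes near $X$ then $ua$ vanishes near $E$, so $u\,j(X)\subseteq j(E)$. Hence $uf\in j(X)$ would give $u^2\in L$, contrary to $u(\gamma)=1$. Q.E.D.

**Lemma 2.2** *Let $U_1,\dots,U_n$ be non-empty open subsets of $\Gamma$. There are points $\gamma_i\in U_i$ such that the finite set $F=\bigcup_iG\cdot\gamma_i$ satisfies*
$$\|a+k(F)\|\le 2m\max_F|a|\qquad(a\in A).$$

**Proof.** Consider the finitely many equations which express some $\gamma_i$ as a product of at most $n$ factors $(x\cdot\gamma_l)^{\pm1}$, each with $x\in G/N$ and $l\ne i$. The empty product is allowed. Each equation defines a closed subset of $\Gamma^n$. This subset has empty interior, since changing $\gamma_i$ alone destroys the equation and $\Gamma$ has no isolated points. So we may choose $(\gamma_1,\dots,\gamma_n)\in U_1\times\dots\times U_n$ satisfying none of the equations. Since $G$ acts by automorphisms, it follows that

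$(*)$ no point of $G\cdot\gamma_i$ is a product of at most $n$ factors taken from the orbits $G\cdot\gamma_l$ $(l\ne i)$ and their inverses.

In particular the orbits are disjoint.

A functional on $A$ annihilating $k(F)$ has the form $a\mapsto\sum_{\lambda\in F}c_\lambda a(\lambda)$. Its norm is the supremum norm on $N$ of $p=\sum_{\lambda\in F} c_\lambda\lambda$. By the Hahn–Banach theorem it is therefore enough to prove that $\sum|c_\lambda|\le2m\|p\|_\infty$.

Choose $\lambda_i\in G\cdot\gamma_i$ with $|c_{\lambda_i}|$ maximal, and write $c_{\lambda_i}=\omega_i|c_{\lambda_i}|$ with $|\omega_i|=1$. Let $z$ be the coordinate on the circle $\mathbf T$, and form on $N\times\mathbf T$ the non-negative function
$$R=\prod_{i=1}^n\bigl(1+{\rm Re}(z\omega_i\lambda_i)\bigr)=\sum_{\varepsilon\in\{0,\pm1\}^n}\ \prod_{i=1}^n2^{-|\varepsilon_i|}(z\omega_i\lambda_i)^{\varepsilon_i}.$$
Write $\langle q\rangle$ for the constant term of a trigonometric polynomial $q$ on $N\times\mathbf T$. This is its integral over the Bohr compactification. By $(*)$, $\langle R\rangle=1$.

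A contribution to $\langle zpR\rangle$ comes from a point $\lambda$, say in $G\cdot\gamma_l$, and an $\varepsilon$ such that
$$\lambda\prod_i\lambda_i^{\varepsilon_i}=1\qquad\text{and}\qquad\sum_i\varepsilon_i=-1.$$
By $(*)$, the first equation forces $\varepsilon_i=0$ for $i\ne l$. The second then gives $\varepsilon_l=-1$, so $\lambda=\lambda_l$. Thus $\langle zpR\rangle=\frac12\sum_l|c_{\lambda_l}|$. Each orbit has at most $m$ points, so
$$\sum_{\lambda\in F}|c_\lambda|\le m\sum_l|c_{\lambda_l}|=2m\langle zpR\rangle\le2m\|p\|_\infty\langle R\rangle=2m\|p\|_\infty.$$
Q.E.D.

Now let $B=L^1(G)$, and let $x_1=1,x_2,\dots,x_m$ be coset representatives for $N$. Since $N$ is open, $B$ is the $\ell^1$-direct sum of the spaces $\delta_{x_i}A$, where products are convolutions. Conjugation by the point masses $\delta_x$ preserves $A$ and induces the above action on $\Gamma$. Hence each $G$-invariant closed ideal $I$ of $A$ gives a closed two-sided ideal
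$$\widetilde I=\bigoplus_i\delta_{x_i}I=\bigoplus_iI\delta_{x_i}$$
of $B$, and
$$\Bigl\|\sum_i\delta_{x_i}a_i+\widetilde I\Bigr\|=\sum_i\|a_i+I\|. \tag{3}$$
By (3), the map $I\mapsto\widetilde I$ is injective and preserves Kuratowski convergence. For invariant $Y$ we write $\tilde j(Y)$ and $\tilde k(Y)$ for the images of $j(Y)$ and $k(Y)$.

**Theorem 2.3** *Let $G$ be a locally compact group with a non-compact, abelian, closed normal subgroup of finite index. Then neither $\tau_r$ nor $\tau_\infty$ is Hausdorff on $Id(L^1(G))$. Moreover $L^1(G)$ has a proper closed ideal which is not semisimple, so spectral synthesis fails.*

**Proof.** Take $X$ from Lemma 2.1. We show that the distinct ideals $\tilde j(X)\subset\tilde k(X)$ can be separated neither by disjoint open sets nor by primitive ideals.

Let $V$ run through the invariant open neighbourhoods of $X$, directed by reverse inclusion. They form a neighbourhood base for $X$, because $G/N$ is finite. Let $\mathcal U$ run through the finite families of open subsets of $\Gamma$, directed by inclusion. Apply Lemma 2.2 to those sets $U\cap V$ $(U\in\mathcal U)$ which are non-empty. This gives a finite invariant set $F=F(V,\mathcal U)\subseteq V$, which we take to be empty if there are no such sets. We claim that

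(a) $k(V)\xrightarrow{K}j(X)$ along $V$;

(b) $k(F(V,\mathcal U))\xrightarrow{K}k(V)$ along $\mathcal U$, for each fixed $V$;

(c) $k(F(V,\mathcal U))\xrightarrow{K}k(X)$ along the pairs $(V,\mathcal U)$, with the product order.

Claim (a) holds because the ideals $k(V)$ increase and their union is dense in $j(X)$.

For condition (1) in (b) and (c), suppose that $|a(\gamma)|>t>0$ at a point $\gamma$ of $V$, respectively of $X$. Once $\mathcal U$ contains the open set $\{|a|>t\}$, the set $F$ meets it, and so $\|a+k(F)\|\ge t$.

Condition (2) in (b) holds because $k(V)\subseteq k(F)$. For (2) in (c), let $a\in k(X)$. Then Lemma 2.2 gives $\|a+k(F)\|\le2m\sup_V|a|\to0$. This proves the claims.

By (3) and Lemma 1.1, the corresponding nets in $Id(B)$ converge in $\tau_r$ and in $\tau_\infty$. Let $O_1\ni\tilde k(X)$ and $O_2\ni\tilde j(X)$ be open in either topology. By (c) there is a pair $(V_0,\mathcal U_0)$ beyond which $\tilde k(F(V,\mathcal U))\in O_1$. By (a) there is $V\subseteq V_0$ with $\tilde k(V)\in O_2$. By (b) there is $\mathcal U\supseteq\mathcal U_0$ with $\tilde k(F(V,\mathcal U))\in O_2$. Hence $O_1$ meets $O_2$, and neither topology is Hausdorff.

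Finally, let $M$ be a simple $B$-module annihilated by $\tilde j(X)$. Take $e\in A$ equal to $1$ near $X$. Then $e$ is an identity for $A$ modulo $j(X)$, and hence for $B$ modulo $\tilde j(X)$. For $0\ne v\in M$ we have
$$M=Bv=\sum_iA\,(e\delta_{x_i})v,$$
so $M$ is finitely generated over the commutative unital Banach algebra $A/j(X)$. By regularity the characters of this algebra are the points of $X$, so its radical is $k(X)/j(X)$. Nakayama's lemma gives $k(X)M\ne M$. The submodule $\tilde k(X)M=\sum_ik(X)(e\delta_{x_i})M$ is therefore proper, and hence zero. Thus every primitive ideal containing $\tilde j(X)$ contains $\tilde k(X)$, and $\tilde j(X)$ is not semisimple. Q.E.D.

**Remarks** (a) Synthesis also fails in the traditional sense. If $b\in\tilde k(X)$, then $b^*b$ lies in the radical modulo $\tilde j(X)$, and so is quasinilpotent there. For any $^*$-representation $\pi$ annihilating $\tilde j(X)$, the operator $\pi(b)^*\pi(b)$ is then quasinilpotent, so $\pi(b)=0$.

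(b) The same ideals show that $\tau_r\ne\tau_\infty$. For non-empty invariant $Y$, put $\rho_Y(\sum_i\delta_{x_i}a_i)=\sum_i\sup_Y|a_i|$. The identity $(\delta_xa)(\delta_ya')=\delta_{xy}(\delta_y^{-1}a\delta_y)a'$ shows that $\rho_Y$ is submultiplicative. So $\rho_Y\in S_1$, and its kernel is $\tilde k(Y)$. Since $\rho_V\to\rho_X$ pointwise, $\tilde k(V)\to\tilde k(X)$ in $\tau_\infty$. This convergence fails in $\tau_u$, because $\|b+\tilde k(V)\|\ge\|b+\tilde j(X)\|>0$ for $b\in\tilde k(X)\setminus\tilde j(X)$.

## 3. Nilpotent groups and their extensions

To reach the general theorem we need a familiar fact about nilpotent groups, whose proof is included for completeness.

**Lemma 3.1** *If $N$ is a nilpotent locally compact group and $N/\overline{[N,N]}$ is compact, then $N$ is compact.*

**Proof.** We use induction on the nilpotency class, the abelian case being trivial. Let $D\supseteq Z$ be the closures of the last two non-trivial terms of the lower central series. Then $Z$ is central and lies in $\overline{[N,N]}$, so $N/Z$ is compact by induction.

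The commutator map $N\times D\to Z$ factors through the compact space $N/Z\times D/Z$, so its range $S$ is compact. The set $S$ generates a dense subgroup of $Z$, and it is closed under powers because $[x,y]^n=[x^n,y]$. Hence a character $\chi$ of $Z$ with $|\chi-1|<1$ on $S$ is trivial. Thus $\widehat Z$ is discrete, so $Z$ is compact, and so is $N$. Q.E.D.

**Theorem 3.2** *Suppose that the quotient of a locally compact group $G$ by some compact normal subgroup $K$ is a finite extension of a nilpotent group. Then each of the following conditions holds if and only if $G$ is compact:*

*(i) $\tau_r$ is Hausdorff on $Id(L^1(G))$;*

*(ii) $\tau_\infty$ is Hausdorff on $Id(L^1(G))$;*

*(iii) $\tau_r=\tau_\infty$ on $Id(L^1(G))$;*

*(iv) $L^1(G)$ has spectral synthesis, in either sense.*

**Proof.** Suppose that $G$ is not compact. Then $G/K$ has a non-compact, closed, nilpotent normal subgroup $N$ of finite index. By Lemma 3.1, the group $Q=(G/K)/\overline{[N,N]}$ satisfies the hypothesis of Theorem 2.3.

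Now $L^1(Q)\cong L^1(G)/I$ for a closed ideal $I$ [10; §3.4]. For any Banach algebra $B$, the natural map of $Id(B/I)$ onto $\{J\in Id(B):J\supseteq I\}$ is a homeomorphism for both $\tau_\infty$ and $\tau_r$ [1; Prop. 5], [12; 2.9]. The primitive ideals and $^*$-representations of the quotient are those of $L^1(G)$ which contain, respectively annihilate, $I$. So Theorem 2.3 and the remarks after it show that (i)–(iv) all fail for $G$.

The compact case is known (see [2; p. 72] for (ii)), and can be checked as follows. Let $G$ be compact and $B=L^1(G)$. Peter–Weyl theory [7; §§27–28] provides mutually orthogonal central idempotents $e_\pi$ $(\pi\in\widehat G)$ such that each $e_\pi B$ is a full matrix algebra and each $b\in B$ lies in the closed span of the elements $e_\pi b$. Thus for $I\in Id(B)$, either $e_\pi\in I$ or $e_\pi I=0$, and $I$ is the closed span of the algebras $e_\pi B$ which it contains.

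It follows that $I$ is the intersection of the ideals $P_\pi=\{b:e_\pi b=0\}$ for which $e_\pi\notin I$. These ideals are primitive, and are the kernels of the irreducible $^*$-representations. A prime ideal omits at most one $e_\pi$, so the $P_\pi$ are the only proper closed prime ideals, and they form a discrete space. This proves (iv).

An algebra seminorm is either $0$ or at least $1$ on an idempotent. Hence each set $\{I:e_\pi\in I\}$ is open and closed in both topologies. So the injection $s:Id(B)\to\{0,1\}^{\widehat G}$, which records the $e_\pi$ lying in $I$, is continuous for both.

Conversely, suppose that $s(I_\alpha)\to s(I)$. Each finite sum of algebras $e_\pi B$ contained in $I$ is eventually contained in $I_\alpha$, which gives (2). If $b\notin I$, then $e_\pi b\ne0$ for some $e_\pi\notin I$. Eventually $e_\pi I_\alpha=0$, and then $\|b+I_\alpha\|\ge\|e_\pi b\|/\|e_\pi\|$, which gives (1). By Lemma 1.1, $s$ is a homeomorphism onto its range for both topologies. This proves (i), (ii) and (iii). Q.E.D.

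As observed in [3], the hypothesis of Theorem 3.2 is satisfied by all nilpotent groups, [FD]$^-$-groups and Moore groups.
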